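\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\tod}{\stackrel{{\mathcal D}}{\to}}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}

\title[A short proof for the panel CUSUM estimator]{A short proof of the limit theorems for the CUSUM estimator of a common break in panel data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horv\'ath, Hu\v{s}kov\'a, Rice and Wang described, in four theorems, the limit behavior of the CUSUM estimator of a common break in a panel with a common factor. We derive all four from one expansion of the objective function. Its remainder is bounded once, over the whole sample, by an elementary maximal inequality. No preliminary consistency argument is needed, and two growth conditions can be dropped. In one case the limit as originally printed has a sign error. We give a counterexample to that formula and prove the corrected one.
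\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $N$ time series of length $T$ that share a common factor and whose means shift at one unknown date $t_0$. A natural way to locate this date is to square the CUSUM process of each series, add over the panel, and maximize. Depending on the sizes of the shifts and of the factor loadings, the error of this estimator may vanish, stay bounded, or grow.

Bai (2010) found the limit distribution of the least squares estimator of a common break for independent panels. Kim (2011) allowed for common factors, and Horv\'ath and Hu\v{s}kov\'a (2012) treated the testing problem. Bhattacharjee et al.\ (2017, 2019) later extended the least squares theory to further forms of temporal and cross sectional dependence.

The closest work is Horv\'ath, Hu\v{s}kov\'a, Rice and Wang (2015), henceforth HHRW. Their Theorems 2.1--2.4 give the asymptotics of the CUSUM estimator under moment conditions on partial sums, with no model for the errors. Their proof takes twelve lemmas. It splits the objective function into six terms and estimates these three times: over the whole sample for consistency, away from $t_0$ for the rate, and near $t_0$ for the limit. The case of a dominant factor is then treated separately.

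We replace the three rounds of estimates by one. Increments from $t_0$ are divided by $M+|t-t_0|$, where $M$ is a multiple of the anticipated error. Far from $t_0$ this weight is proportional to the drift, and near $t_0$ it is proportional to the scale of the limit. A single weighted bound therefore gives both the rate and the local approximation, in every regime. We also apply the maximal inequality directly to the centered sum of squares. HHRW expand the squares about $t_0$, and the squared increments that result are the source of the two growth conditions that we drop.

The tools are classical. The maximal inequality is of the type of H\'ajek and R\'enyi (1955), and we prove it by the dyadic argument of Rademacher and Menshov; see M\'oricz (1976) and Fazekas and Klesov (2001) for general results. Bai (1994) and Lavielle and Moulines (2000) used such inequalities in change point estimation. Comparing a remainder with the drift plus a constant is a device of Kim and Pollard (1990), among others. From HHRW we take the norming sequence, the decomposition of the CUSUM process, and the use of Lyapunov's theorem. They also use a form of our bound \eqref{quad}, to show tightness. None of their results is assumed here.

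Section \ref{sec-res} states the results and compares them with those of HHRW. Section \ref{sec-exa} gives two examples that explain where the statements differ. Section \ref{sec-con} concludes, and Appendix \ref{sec-proof} contains the proofs.

\section{Assumptions and main results}\label{sec-res}

The observations are
$$
X_{i,t}=\mu_i+\delta_iI\{t>t_0\}+\gamma_i\eta_t+e_{i,t},\qquad 1\le i\le N,\ 1\le t\le T.
$$
The estimator $\hat t$ is a maximizer over $1\le t<T$ of
$$
U_N(t)=\sum_{i=1}^N\Big(S_i(t)-\frac tTS_i(T)\Big)^2,\qquad S_i(t)=\sum_{s=1}^tX_{i,s}.
$$
Limits are taken along any sequence with $\min(N,T)\to\infty$. The numbers $\delta_i,\gamma_i$ and the distributions of the $e_{i,t}$ may vary along the sequence. The constants $C,C_1,C_2,\theta,\kappa,\bar\kappa,\bar\tau$ below do not. We write $\|\xi\|_p=(E|\xi|^p)^{1/p}$, and define two-sided partial sums by
\begin{equation}\label{sums}
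\cU_i(0)=\cV(0)=0,\qquad \cU_i(k)-\cU_i(k-1)=e_{i,k},\qquad \cV(k)-\cV(k-1)=\eta_k
\end{equation}
for all integers $k$. Let $v_i(t)=E\,\cU_i^2(t)$.

\begin{assumption}\label{a-ind}
The sequences $\{e_{i,t}\}_{t\in\mathbb Z}$, $1\le i\le N$, are independent. Each of them, and also $\{\eta_t\}_{t\in\mathbb Z}$, is stationary with mean zero.
\end{assumption}

\begin{assumption}\label{a-t0}
$t_0=\lfloor T\theta\rfloor$, where $0<\theta<1$.
\end{assumption}

\begin{assumption}\label{a-e}
There are $\kappa>4$ and numbers $0<C_1\le\sigma_i\le C_2$ such that, for $1\le t\le T$,

(i) $\max_iv_i(t)\le Ct$, and $\max_i|v_i(t)/t-\sigma_i^2|\to0$ as $\min(N,t)\to\infty$;

(ii) $\sum_i\|\cU_i(t)\|_\kappa^4\le CNt^2$;

(iii) $|\sum_i(v_i(t)-v_i(t-1))|\le CN$.
\end{assumption}

\begin{assumption}\label{a-eta}
$\|\cV(t)\|_{\bar\kappa}\le Ct^{1/2}$ for $t\ge1$, where $\bar\kappa>2$.
\end{assumption}

The shifts and the loadings enter through
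$$
\Delta=\sum_{i=1}^N\delta_i^2,\qquad\Gamma=\sum_{i=1}^N\gamma_i^2,\qquad\Sigma=\sum_{i=1}^N\delta_i\gamma_i,\qquad\Xi=\sum_{i=1}^N\sigma_i^2\delta_i^2+\Sigma^2.
$$

\begin{assumption}\label{a-size}
$T\Delta/N\to\infty$ and $\Gamma/(T\Delta)^{1/2}\to0$.
\end{assumption}

For nondegenerate limits we also need a moment bound that is uniform over the panel.

\begin{assumption}\label{a-unif}
$\max_i\|\cU_i(t)\|_{\bar\tau}\le Ct^{1/2}$ for $1\le t\le T$, where $\bar\tau>2$.
\end{assumption}

In every regime, the error of the estimator is measured on the scale
$$
m=\Xi/\Delta^2.
$$

\begin{theorem}\label{th-rate}
Let Assumptions \ref{a-ind}--\ref{a-size} hold. If either $m\to0$ or Assumption \ref{a-unif} holds, then
$$
\hat t-t_0=O_P(m).
$$
In particular, under Assumptions \ref{a-ind}--\ref{a-size}, $\Delta\to\infty$ and $\Sigma/\Delta\to0$ imply $P\{\hat t=t_0\}\to1$.
\end{theorem}

To identify the limit we use, according to the case, the Lyapunov condition
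\begin{equation}\label{lyap}
\Delta^{-\bar\tau/2}\sum_{i=1}^N|\delta_i|^{\bar\tau}\to0
\end{equation}
and the following two assumptions.

\begin{assumption}\label{a-total}
$\{\eta_t\}$ is independent of the array $\{e_{i,t}\}$.
\end{assumption}

\begin{assumption}\label{a-fclt}
As $n\to\infty$, $n^{-1/2}\cV(\lfloor nu\rfloor)$ converges weakly in ${\mathcal D}[0,1]$ to a standard Wiener process.
\end{assumption}

Let $W$ be a two-sided standard Wiener process. Put $g_\theta(u)=(1-\theta)|u|$ for $u<0$ and $g_\theta(u)=\theta u$ for $u\ge0$.

\begin{theorem}\label{th-cont}
Let Assumptions \ref{a-ind}--\ref{a-unif} hold, let $m\to\infty$, and suppose that one of the following is true:

{\rm(a)} \eqref{lyap} holds and $\Sigma^2/\Delta\to0$;

{\rm(b)} \eqref{lyap} and Assumptions \ref{a-total} and \ref{a-fclt} hold;

{\rm(c)} Assumption \ref{a-fclt} holds and $\Sigma^2/\Delta\to\infty$.

\noindent Then
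$$
\frac{\hat t-t_0}{m}\;\tod\;\argmax_{u\in\mathbb R}\{W(u)-g_\theta(u)\}.
$$
\end{theorem}

In the remaining case of HHRW the limit is integer valued. As they do, we suppose in this case that
$$
\fu(j,k)=\lim\sum_{i=1}^N\delta_i^2E\,\cU_i(j)\cU_i(k)
$$
exists for all integers $j,k$. Let $\fG$ be a centered Gaussian process with covariance $\fu$, independent of $\cV$.

\begin{theorem}\label{th-disc}
Let Assumptions \ref{a-ind}--\ref{a-unif} and \eqref{lyap} hold, with $\Delta\to\fd\in(0,\infty)$ and $\Sigma/\Delta^{1/2}\to\fs\in\mathbb R$. If $\fs\ne0$, let Assumption \ref{a-total} hold as well. Then
\begin{equation}\label{disc}
\hat t-t_0\;\tod\;\argmax_{k\in\mathbb Z}\{\fG(k)-\fs\fd^{1/2}\cV(k)-\fd g_\theta(k)\}.
\end{equation}
\end{theorem}

The next three remarks check that these results contain those of HHRW. The prefix H marks the numbering of the arXiv version of their paper, to which all our comments refer.

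\begin{remark}[Hypotheses]\label{rem-hyp}
Assumptions \ref{a-ind}, \ref{a-t0} and \ref{a-eta}--\ref{a-fclt} are, in order, H2.1, H2.2, part of H2.4, H2.5, H2.7(ii), H2.8 and H2.9. (By stationarity, a moment bound for large $t$ extends to all $t\ge1$.) Assumption H2.3(ii) bounds the average of $x_i^{2\kappa}$, where $x_i=t^{-1/2}\|\cU_i(t)\|_\kappa$. It implies Assumption \ref{a-e}(ii) because $x^4\le1+x^{2\kappa}$.

Assumption H2.3(i) reads $\max_{i\le N}\max_{t\le T}|v_i(t)/t-\sigma_i^2|=o(1)$. In HHRW only $\delta_i$ and $\gamma_i$ vary with $N$ and $T$, so this forces $v_i(t)=t\sigma_i^2$, and Assumption \ref{a-e}(i) and (iii) follow. Their examples show that correlated errors were meant to be included, and our (i) is the natural relaxation. With that relaxation, (iii) follows from H2.7(i), which is $N^{-1}\sum_i|Ee_{i,0}e_{i,h}|=O(h^{-\tau})$ with $\tau>2$, because
$$
v_i(t)-v_i(t-1)=\sum_{|h|<t}Ee_{i,0}e_{i,h}.
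$$
Theorems H2.2--H2.4 assume H2.7(i). Thus (iii) is an additional requirement only for Theorem H2.1, and only if H2.3(i) is relaxed. Example \ref{ex-lip} shows that it cannot then be omitted. The growth conditions H2.6(ii) and (iii) are not used.
\end{remark}

\begin{remark}[Conclusions]
Theorem H2.1 is the last sentence of Theorem \ref{th-rate}. Let $\sigma^2=\lim\Delta^{-1}\sum_i\sigma_i^2\delta_i^2$ and $\fs=\lim\Sigma/\Delta^{1/2}$, as in HHRW. The other results correspond as follows.
\begin{center}
\begin{tabular}{llll}
HHRW & Regime & Norming & Here\\ \hline
H2.2(a) & $\Delta\to0$, $\fs=0$ & $m\sim\sigma^2/\Delta$ & Theorem \ref{th-cont}(a)\\
H2.3(a) & $\Delta\to0$, $0<|\fs|<\infty$ & $m\sim(\sigma^2+\fs^2)/\Delta$ & Theorem \ref{th-cont}(b)\\
H2.4 & $\Delta=O(1)$, $|\fs|=\infty$ & $m\sim\Sigma^2/\Delta^2$ & Theorem \ref{th-cont}(c)\\
H2.2(b) & $\Delta\to\fd$, $\fs=0$ & none & Theorem \ref{th-disc}\\
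H2.3(b) & $\Delta\to\fd$, $0<|\fs|<\infty$ & none & Theorem \ref{th-disc}
\end{tabular}
\end{center}
\end{remark}

\begin{remark}[A correction]
Theorem H2.3(b) has $+\fs\fd^{1/2}\cV(k)$ where \eqref{disc} has a minus sign. Example \ref{ex-sign} shows that the printed version is false in general. Also, for $k<0$ HHRW define $\cU_i(k)$ and $\cV(k)$ by $-\sum_{s=k}^{-1}$, which skips time zero. Convention \eqref{sums} is the one under which $\cV(t_0+\cdot)-\cV(t_0)$ always has the law of $\cV$. Under H2.3(i) as printed, both conventions give the same $\fu$, so Theorem H2.2(b) is unaffected.
\end{remark}

\section{Examples}\label{sec-exa}

Neither example is needed for the proofs. The first concerns the sign in \eqref{disc}.

\begin{example}\label{ex-sign}
Take $\theta=1/2$, $N=\lfloor T^{1/2}\rfloor$, $\delta_i=N^{-1/2}$ and $\gamma_i=\delta_i/2$. Let all the $e_{i,t}$ and $\eta_t$ be independent, with $e_{i,t}\sim N(0,\varepsilon^2)$, $P\{\eta_t=2\}=1/5$ and $P\{\eta_t=-1/2\}=4/5$. The hypotheses of Theorem H2.3(b) hold with $\fd=1$ and $\fs=1/2$. The two candidate limits are the maximizers of
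$$
Y^\pm(k)=\varepsilon W(k)\pm\cV(k)/2-|k|/2,\qquad k\in\mathbb Z.
$$
Fix $\varepsilon>0$ so small that the event $G=\{\varepsilon|W(k)|<|k|/4\text{ for all }k\ne0\}$ has probability at least $0.9$. Since $\eta_t\ge-1/2$, on $G$ we have $Y^-(k)<0$ for $k>0$ and $Y^+(k)<0$ for $k<0$, under either convention for $\cV$. On $G\cap\{\eta_1=2\}$ we also have $Y^+(1)>0$. Therefore
$$
P\{\argmax Y^->0\}\le0.1<0.18\le P\{\argmax Y^+>0\}.
$$
The two laws differ, and by Theorem \ref{th-disc} the limit is $\argmax Y^-$.
\end{example}

The second example shows that exact recovery can fail without Assumption \ref{a-e}(iii). It uses Fej\'er's continuous function with a divergent Fourier series (Zygmund, 1959, Chapter VIII).

\begin{example}\label{ex-lip}
The polynomials
$$
F_n(\lambda)=\sum_{j=1}^n\frac{\cos(2n-j)\lambda-\cos(2n+j)\lambda}{j}=2\sin(2n\lambda)\sum_{j=1}^n\frac{\sin j\lambda}{j}
$$
satisfy $|F_n|\le c_0$ for an absolute constant $c_0$. Let $n_q=2^{4^q}$, $\varepsilon_q=2^{-q-1}/c_0$ and $f=1+\sum_{q\ge1}\varepsilon_qF_{n_q}$. Let the errors be independent Gaussian sequences with spectral density $f/(2\pi)$, and let $\gamma_i=0$. Then $v_i(t)/t$ is a Fej\'er mean of $f$ at zero, so it is bounded and tends to $1$. Hence Assumption \ref{a-e}(i) and (ii) hold.

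The difference $s_t=v_i(t+1)-v_i(t)$ is the $t$th Fourier sum of $f$ at zero. With $\theta=1/4$ and $T=8n_q$ we get $s_{t_0}\ge\varepsilon_q\log n_q\to\infty$ and $s_{T-t_0-1}=1$. Put $\delta_i^2=s_{t_0}^{1/2}/T$, so that $T\Delta/N\to\infty$. By the identity \eqref{mean} below, each series contributes to $U_N(t_0+1)-U_N(t_0)$ a term with mean $3s_{t_0}/4+O(s_{t_0}^{1/2})$, which is eventually positive. These terms are independent and identically distributed. If $N$ grows fast enough with $q$, then $\Delta\to\infty$, and yet $P\{\hat t=t_0\}\to0$ by the law of large numbers. If the error laws may vary with $T$, using $1+\varepsilon_qF_{n_q}$ at stage $q$ gives the same conclusion with $v_i(t)/t\to1$ uniformly in $t$.
\end{example}

\section{Conclusion}\label{sec-con}

Up to a remainder that is negligible over the whole sample, the panel CUSUM objective consists of a drift and one scalar partial sum. Exact recovery, the rate and the limit laws all follow from this. The regimes differ only in the size of $m$ and in which part of the partial sum survives. We have not considered the estimation of $m$, which HHRW take up in their Section 4.

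\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Bai, J. (1994) Least squares estimation of a shift in linear processes. {\it Journal of Time Series Analysis} 15, 453--472.

Bai, J. (2010) Common breaks in means and variances for panel data. {\it Journal of Econometrics} 157, 78--92.

Bhattacharjee, M., M. Banerjee \& G. Michailidis (2017) Common change point estimation in panel data from the least squares and maximum likelihood viewpoints. arXiv:1708.05836.

Bhattacharjee, M., M. Banerjee \& G. Michailidis (2019) Change point estimation in panel data with temporal and cross-sectional dependence. arXiv:1904.11101.

Billingsley, P. (1968) {\it Convergence of Probability Measures.} Wiley.

Chow, Y.S. \& H. Teicher (1997) {\it Probability Theory.} Third Edition, Springer.

Fazekas, I. \& O. Klesov (2001) A general approach to the strong law of large numbers. {\it Theory of Probability and Its Applications} 45, 436--449.

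H\'ajek, J. \& A. R\'enyi (1955) Generalization of an inequality of Kolmogorov. {\it Acta Mathematica Academiae Scientiarum Hungaricae} 6, 281--283.

Horv\'ath, L. \& M. Hu\v{s}kov\'a (2012) Change-point detection in panel data. {\it Journal of Time Series Analysis} 33, 631--648.

Horv\'ath, L., M. Hu\v{s}kov\'a, G. Rice \& J. Wang (2015) Estimation of the time of change in panel data. arXiv:1503.04455. Journal version: Asymptotic properties of the CUSUM estimator for the time of change in linear panel data models. {\it Econometric Theory} 33 (2017), 366--412.

Kim, D. (2011) Estimating a common deterministic time trend break in large panels with cross sectional dependence. {\it Journal of Econometrics} 164, 310--330.

Kim, J. \& D. Pollard (1990) Cube root asymptotics. {\it Annals of Statistics} 18, 191--219.

Lavielle, M. \& E. Moulines (2000) Least-squares estimation of an unknown number of shifts in a time series. {\it Journal of Time Series Analysis} 21, 33--59.

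M\'oricz, F. (1976) Moment inequalities and the strong laws of large numbers. {\it Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 35, 299--314.

van der Vaart, A.W. \& J.A. Wellner (1996) {\it Weak Convergence and Empirical Processes.} Springer.

Zygmund, A. (1959) {\it Trigonometric Series}, Vol.\ I. Cambridge University Press.
\par}

\appendix
\section{Proofs of Theorems \ref{th-rate}--\ref{th-disc}}\label{sec-proof}

The letter $c$ stands for constants that depend only on those in the assumptions. For a process $Y$ on $\{0,\dots,T\}$ and $M>0$, define the seminorms
$$
\langle Y\rangle_p=\max_{s\ne t}\frac{\|Y(t)-Y(s)\|_p}{|t-s|^{1/2}},\qquad
\omega_M(Y)=\max_{0\le t\le T}\frac{|Y(t)-Y(t_0)|}{M+|t-t_0|}.
$$

\begin{lemma}\label{l-max}
If $p>2$, or if $p=2$ and $M\le1$, then $E\,\omega_M(Y)\le c_p\langle Y\rangle_pM^{-1/2}$, where $c_p$ depends only on $p$.
\end{lemma}

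\begin{proof}
By symmetry it suffices to treat $t=t_0+k$ with $k\ge1$, and we may take $\langle Y\rangle_p=1$. Let $D_{h,j}=Y(t_0+jh)-Y(t_0+(j-1)h)$ for $h\in\{1,2,4,\dots\}$ and $1\le j\le(T-t_0)/h$. The binary expansion of $k$ splits $(0,k]$ into intervals $((j-1)h,jh]$ with distinct lengths $h$ and with $jh\le k$. Hence
$$
\max_k\frac{|Y(t_0+k)-Y(t_0)|}{M+k}\le\sum_h\max_j\frac{|D_{h,j}|}{M+jh}.
$$
Bounding a maximum of $p$th powers by their sum, we see that the term with index $h$ has expectation at most
$$
h^{1/2}\Big(\sum_{j\ge1}(M+jh)^{-p}\Big)^{1/p}\le
\begin{cases}2h^{-1/2},&h\ge M,\\ M^{-1/2}(h/M)^{1/2-1/p},&h<M.\end{cases}
$$
Here the sum over $j$ was bounded by $\sum_j(jh)^{-p}$ in the first case and by $h^{-1}\int_M^\infty x^{-p}dx$ in the second. The second case does not occur if $M\le1$. Summing the geometric series in $h$ completes the proof.
\end{proof}

From now on $p=\min(\kappa/2,\bar\kappa,\bar\tau)>2$ if Assumption \ref{a-unif} is in force, and $p=2$ otherwise. Let
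$$
Q_i(t)=\cU_i(t)-\frac tT\cU_i(T),\qquad V(t)=\cV(t)-\frac tT\cV(T),\qquad A(t)=\sum_{i=1}^NQ_i^2(t).
$$

\begin{lemma}\label{l-mom}
Under Assumptions \ref{a-ind}, \ref{a-e} and \ref{a-eta}, for all real $b_1,\dots,b_N$,
\begin{gather}
\Big\langle\sum_ib_i\cU_i\Big\rangle_p+\Big\langle\sum_ib_iQ_i\Big\rangle_p\le c\Big(\sum_ib_i^2\Big)^{1/2},\qquad
\langle\cV\rangle_{\bar\kappa}+\langle V\rangle_{\bar\kappa}\le c,\label{lin}\\
\langle A-EA\rangle_p\le c(NT)^{1/2},\label{quad}\\
|EA(t)-EA(s)|\le cN|t-s|.\label{lip}
\end{gather}
\end{lemma}

\begin{proof}
For independent centered $\xi_i$, the Marcinkiewicz--Zygmund inequality (Chow and Teicher, 1997, Section 10.3) and then Minkowski's inequality give
\begin{equation}\label{mz}
\Big\|\sum_i\xi_i\Big\|_p^2\le c\Big\|\sum_i\xi_i^2\Big\|_{p/2}\le c\sum_i\|\xi_i\|_p^2.
\end{equation}
For $s<t$ and $q\ge1$, stationarity yields
$$
\|Q_i(t)-Q_i(s)\|_q\le\|\cU_i(t-s)\|_q+\Big(\frac{t-s}T\Big)^{1/2}\|\cU_i(T)\|_q,
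$$
and likewise for $V$. With \eqref{mz} and the assumed moment bounds, this proves \eqref{lin}. It also gives $\sum_i\|Q_i(t)-Q_i(s)\|_\kappa^4\le cN(t-s)^2$ and, taking $s=0$, $\sum_i\|Q_i(t)\|_\kappa^4\le cNT^2$. Since $2p\le\kappa$, \eqref{mz} and two applications of the Cauchy--Schwarz inequality show that
$$
\|(A-EA)(t)-(A-EA)(s)\|_p^2\le c\sum_i\|Q_i(t)-Q_i(s)\|_\kappa^2\|Q_i(t)+Q_i(s)\|_\kappa^2\le cNT(t-s).
$$
This is \eqref{quad}. Finally, apply the identity $((1-x)a-xb)^2=(1-x)a^2+xb^2-x(1-x)(a+b)^2$ with $x=t/T$, $a=\cU_i(t)$ and $b=\cU_i(T)-\cU_i(t)$. Writing $v=\sum_iv_i$, we obtain
\begin{equation}\label{mean}
EA(t)=(1-x)v(t)+xv(T-t)-x(1-x)v(T).
\end{equation}
By Assumption \ref{a-e}(iii), $v$ has Lipschitz constant $CN$ and is at most $CNT$. This gives \eqref{lip}.
\end{proof}

We now expand the objective function. Let $g=g_{t_0/T}$, $\rho_0=t_0(T-t_0)/T$ and $\rho(t)=\rho_0-g(t-t_0)$. Then $0\le\rho(t)\le\rho_0\sim\theta(1-\theta)T$, and direct calculation gives
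\begin{equation}\label{cusum}
S_i(t)-\frac tTS_i(T)=Q_i(t)+\gamma_iV(t)-\delta_i\rho(t).
\end{equation}
Since $\Sigma^2\le\Delta\Gamma$, we have $C_1^2\Delta\le\Xi\le c\Delta(1+\Gamma)$. With Assumption \ref{a-size} it follows that
\begin{equation}\label{m}
1/m\le c\Delta,\qquad m/T\le c(1+\Gamma)/(T\Delta)\to0.
\end{equation}
The only random term that will matter is
$$
L(t)=\sum_{i=1}^N\delta_i\cU_i(t)+\Sigma\,\cV(t).
$$

\begin{lemma}\label{l-exp}
Under the conditions of Theorem \ref{th-rate}, define $R(t)$, $0\le t\le T$, by
\begin{equation}\label{exp}
U_N(t)-U_N(t_0)=-(\rho(t)+\rho_0)\Delta g(t-t_0)-2\rho(t)(L(t)-L(t_0))+R(t).
\end{equation}
Fix $K\ge1$ and let $M=Km$. Then $\omega_M(R)=o_P(T\Delta)$, and eventually $E\,\omega_M(L)\le c\Delta K^{-1/2}$, with $c$ not depending on $K$.
\end{lemma}

\begin{proof}
Lemma \ref{l-max} applies, because either $p>2$ or eventually $M\le1$. By \eqref{lin}, $\langle L\rangle_p\le c\,\Xi^{1/2}=c\Delta m^{1/2}$, and the bound for $L$ follows.

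Let $B(t)=L(t)-(t/T)L(T)$ and $H=2\sum_i\gamma_iQ_i+\Gamma V$. Squaring \eqref{cusum} and summing over $i$ gives $U_N=\Delta\rho^2-2\rho B+A+VH$. Hence
$$
R(t)=2\rho(t)\frac{t-t_0}TL(T)+2g(t-t_0)B(t_0)+(A+VH)(t)-(A+VH)(t_0).
$$
Since $\rho\le T$ and $g(k)\le|k|$, we get
\begin{equation}\label{rem}
\omega_M(R)\le2|L(T)|+2|B(t_0)|+\omega_M(A)+\omega_M(H)\max_t|V(t)|+|H(t_0)|\,\omega_M(V).
\end{equation}
By \eqref{lin}, $L(T)$ and $B(t_0)$ are $O_P((T\Xi)^{1/2})$, and $\langle H\rangle_p\le c(1+\Gamma)$. As $H(0)=0$, the latter gives $H(t_0)=O_P((1+\Gamma)T^{1/2})$. Lemma \ref{l-max} with exponent $\bar\kappa$ shows that
$$
\max_t|V(t)|\le|V(t_0)|+2T\omega_T(V)=O_P(T^{1/2}).
$$
By \eqref{m}, $M^{-1/2}\le c\Delta^{1/2}$, so Lemmas \ref{l-max} and \ref{l-mom} yield
$$
\omega_M(V)=O_P(\Delta^{1/2}),\quad\omega_M(H)=O_P((1+\Gamma)\Delta^{1/2}),\quad\omega_M(A)=O_P(N+(NT\Delta)^{1/2}).
$$
Inserting these bounds in \eqref{rem}, we conclude from Assumption \ref{a-size} that
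\[
\frac{\omega_M(R)}{T\Delta}=O_P\bigg(\frac N{T\Delta}+\Big(\frac N{T\Delta}\Big)^{1/2}+\frac{1+\Gamma}{(T\Delta)^{1/2}}\bigg)=o_P(1).\qedhere
\]
\end{proof}

The rate comes from \eqref{exp} on $|t-t_0|\ge M$, and the limits come from \eqref{exp} on $|t-t_0|\le M$.

\begin{proof}[Proof of Theorem \ref{th-rate}]
Let $\beta=\min(\theta,1-\theta)/2$, so that eventually $g(k)\ge\beta|k|$ for all $k$. On the event $|\hat t-t_0|\ge M=Km$ we have $M+|\hat t-t_0|\le2|\hat t-t_0|$. As $R(t_0)=0$, on this event \eqref{exp} gives
$$
0\le\frac{U_N(\hat t)-U_N(t_0)}{\rho_0\Delta|\hat t-t_0|}\le-\beta+\frac{4\omega_M(L)}\Delta+\frac{2\omega_M(R)}{\rho_0\Delta}.
$$
By Lemma \ref{l-exp} and Markov's inequality, $\limsup P\{|\hat t-t_0|\ge Km\}\le cK^{-1/2}$. This is the first claim. If $\Delta\to\infty$ and $\Sigma/\Delta\to0$, then $m\to0$, and the second claim follows because $\hat t-t_0$ is an integer.
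\end{proof}

Uniformly over integers $|k|\le M=Km$, \eqref{m} gives $\rho(t_0+k)/\rho_0\to1$ and $g(k)/m-g_\theta(k/m)\to0$. On the same range Lemma \ref{l-exp} gives
$$
|L(t_0+k)-L(t_0)|\le2M\omega_M(L)=O_P(\Delta m),\qquad|R(t_0+k)|\le2M\omega_M(R)=o_P(T\Delta m).
$$
Thus, for every $K$ and uniformly over $|k|\le Km$,
\begin{equation}\label{loc}
\frac{U_N(t_0+k)-U_N(t_0)}{2\rho_0\Delta m}=-\frac{L(t_0+k)-L(t_0)}{\Delta m}-g_\theta(k/m)+o_P(1).
\end{equation}
To pass to the maximizer we use the standard argmax theorem (van der Vaart and Wellner, 1996, Theorem 3.2.2) in the following form.

\begin{lemma}\label{l-arg}
Let $J=\mathbb R$ or $J=\mathbb Z$, and $J_K=J\cap[-K,K]$. Suppose that $Y_n\tod Y$ in $C(J_K)$ for every $K$, that $u_n=O_P(1)$ maximizes $Y_n$, and that $Y$ almost surely has a unique maximizer $u^*$ on $J$. Then $u_n\tod u^*$.
\end{lemma}

\begin{proof}
For closed $F$, the set $\{y:\max_{F\cap J_K}y\ge\max_{J_K}y\}$ is closed in $C(J_K)$. The portmanteau theorem gives $\limsup P\{u_n\in F\cap J_K\}\le P\{u^*\in F\}+P\{|u^*|>K\}$. Now let $K\to\infty$.
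\end{proof}

\begin{proof}[Proof of Theorem \ref{th-cont}]
Extend $U_N$, $\cU_i$, $\cV$ and $L$ to real arguments by linear interpolation. Then $\hat t$ still maximizes $U_N$, and \eqref{loc} holds for real $k=um$, $|u|\le K$. Put $\Xi_0=\sum_i\sigma_i^2\delta_i^2$ and
$$
W_1(u)=\sum_i\frac{\delta_i(\cU_i(t_0+um)-\cU_i(t_0))}{(\Xi_0m)^{1/2}},\qquad W_2(u)=\frac{\cV(t_0+um)-\cV(t_0)}{m^{1/2}}.
$$
Since $\Delta m=(\Xi m)^{1/2}$, the first term on the right of \eqref{loc} is $-aW_1(u)-bW_2(u)$, where $a=(\Xi_0/\Xi)^{1/2}$, $b=\Sigma/\Xi^{1/2}$ and $a^2+b^2=1$.

Interpolation at most triples the constants in \eqref{lin}. So $W_j(0)=0$ and $\|W_j(u)-W_j(u')\|_p\le c|u-u'|^{1/2}$ with $p>2$. This is Kolmogorov's criterion for tightness in $C[-K,K]$ (Billingsley, 1968, Theorem 12.3). It also lets us round $um$ to an integer when finding finite dimensional limits.

By stationarity and Assumption \ref{a-e}(i), $E(W_1(u)-W_1(u'))^2\to|u-u'|$, so the covariances of $W_1$ converge to those of $W$. The summands of $W_1(u)$ are independent and centered, and their absolute moments of order $\bar\tau$ add up to $O(\Delta^{-\bar\tau/2}\sum_i|\delta_i|^{\bar\tau})$. Under \eqref{lyap}, Lyapunov's theorem therefore gives $W_1\tod W$. By stationarity, the law of $W_2$ is unchanged if $t_0$ is replaced by $\lceil Km\rceil$. Under Assumption \ref{a-fclt}, applied with $n=2\lceil Km\rceil$, we therefore have $W_2\tod W$.

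In case (a), $b\to0$, and in case (c), $a\to0$. In case (b), $W_1$ and $W_2$ are independent. In each case $-aW_1-bW_2\tod W$ along every subsequence on which $(a,b)$ converges, and hence along the whole sequence. So the left side of \eqref{loc} converges to $W-g_\theta$ in $C[-K,K]$.

This limit attains its maximum on $\mathbb R$, since $W(u)/u\to0$ almost surely as $|u|\to\infty$. The maximizer is unique: a continuous Gaussian process on $\mathbb R$ whose increments all have positive variance almost surely has at most one (Kim and Pollard, 1990, Lemma 2.6). Theorem \ref{th-rate} and Lemma \ref{l-arg} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-disc}]
Now $m$ is bounded away from $0$ and $\infty$, $\Sigma\to\fs\fd^{1/2}$, and $\sum_i|\delta_i|^{\bar\tau}\to0$. By stationarity and Lyapunov's theorem, the finite dimensional distributions of $-\sum_i\delta_i(\cU_i(t_0+\cdot)-\cU_i(t_0))$ converge to those of $\fG$. The process $\cV(t_0+\cdot)-\cV(t_0)$ has the law of $\cV$, and it is independent of the errors if $\fs\ne0$. Multiplying \eqref{loc} by $\Delta m$, we obtain, jointly over any finite set of $k$,
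$$
\frac{U_N(t_0+k)-U_N(t_0)}{2\rho_0}\;\tod\;Z(k)-\fd g_\theta(k),\qquad Z=\fG-\fs\fd^{1/2}\cV.
$$
Since $\|Z(k)\|_p\le c|k|^{1/2}$ with $p>2$, the series $\sum_{k\ne0}|Z(k)/k|^p$ has finite mean. Hence $Z(k)/k\to0$ almost surely, and the limit attains its maximum.

For uniqueness, note that $\fG$ has stationary increments, so $\|\fG(nk)\|_2\le n\|\fG(k)\|_2$ for $n,k\ge1$. The left side is positive for large $n$ by Assumption \ref{a-e}(i). Thus every increment of $\fG$ has a density, and conditioning on $\cV$ shows that ties have probability zero. Theorem \ref{th-rate} and Lemma \ref{l-arg} now give \eqref{disc}.
\end{proof}

\end{document}
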